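\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\ko}{\mathcal O}
\newcommand{\kl}{\mathcal L}
\newcommand{\kf}{\mathcal F}
\newcommand{\kg}{\mathcal G}
\newcommand{\ki}{\mathcal I}
\newcommand{\kj}{\mathcal J}
\newcommand{\km}{\mathcal M}
\newcommand{\ka}{\mathcal A}
\newcommand{\ke}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
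\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\shom}{\mathcal Hom}
\newcommand{\Rev}{R_{\mathrm{ev}}}
\newcommand{\Rh}{\widehat R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\title[Half canonical rings of Gorenstein spin curves]{Half canonical rings of Gorenstein spin curves: arbitrary genus and non-reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal bounds for the degrees of generators and relations of the half-canonical ring of a generalised Gorenstein spin curve with ample canonical bundle. The genus is arbitrary and the curve need not be reduced. In genus two we give explicit equations for all numerically connected non-reduced curves, which form three infinite series.
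\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A theta-characteristic on a smooth curve is a square root of the canonical bundle. Coughlan, Franciosi, Pardini and Rollenske \cite{CFPR} extended this notion to a Gorenstein curve $C$. A \emph{generalised Gorenstein spin (ggs) structure} consists of a torsion-free sheaf $\kl$ of rank one with $\chi(\kl)=0$ and a map $\mu\colon\kl\otimes\kl\to\omega_C$ that is generically an isomorphism. Its \emph{half-canonical ring} $R$ has graded pieces
\[R_{2n}=H^0(nK_C),\qquad R_{2n+1}=H^0(\kl(nK_C))\qquad(n\ge0).\]
Their main result \cite[Theorem 5.2]{CFPR} says that $R$ has one of five explicit formats if $\omega_C$ is ample and $C$ is \emph{reduced of genus two}. The generators have degree at most $6$ and the relations have degree at most $12$. In this paper we drop both restrictions on $C$.

\begin{rem}
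Non-reduced curves occur in the intended application. A canonical curve $C$ on a $2$-Gorenstein stable surface with $K^2=1$ and $\chi=3$ has $H^0(\ko_C)=\IC$ and carries a ggs structure. On some of these surfaces every canonical curve is non-reduced, and in \cite{CFPR24} they had to be classified by a different method.
\end{rem}

In higher genus, Reid \cite[Theorem 3.4]{Reid} treated line bundles on irreducible curves: apart from four exceptional cases, the ring is generated in degree $\le3$ and related in degree $\le6$. Smooth log and stacky curves are studied in \cite{VZB,LRZ}; the bounds of \cite{LRZ} are $5$ and $10$ when there are no stacky points. Bounds for weighted syzygies on smooth curves and varieties appear in \cite{BCS,WS}. For reducible or non-reduced curves on a smooth surface, the even part of $R$ is the subject of Reid's 1-2-3 conjecture, see \cite{Konno01,Konno08}.

Call $R$ \emph{$d$-bounded} if it is generated in degree $\le d$ and its $i$-th syzygies have degree $\le d(i+1)$ for all $i$. In particular the relations then have degree $\le2d$. Let $r$ be the least positive integer such that $H^1(\kl(nK_C))=0$ for all $n\ge r$. On a reduced curve $r=1$. Our results, stated in full in Theorems \ref{thm:bounds}, \ref{thm:counts} and \ref{thm:genus2}, can be summarised as follows.

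\begin{main}
Let $(\kl,\mu)$ be a ggs structure on a Gorenstein curve $C$ of genus $g$ with ample canonical bundle and $H^0(\ko_C)=\IC$.
\begin{enumerate}
\item The ring $R$ is $d$-bounded, where $d$ is given by the following table.
\begin{center}\upshape
\begin{tabular}{clc}\toprule
&Hypothesis&$d$\\\midrule
(a)&$C$ reduced without separating nodes, $g\ge3$&$4$\\
(b)&$C$ reduced&$6$\\
(c)&$C$ numerically connected&$2r+5$\\
(d)&$r=1$&$14$\\
(e)&$r\ge2$&$2r+13$\\\bottomrule
\end{tabular}
\end{center}
In each row, and for each value of $r$ it allows, the bounds $d$ for generators and $2d$ for relations are attained.
\item If $C$ is reduced with $\delta$ separating nodes and $g\ge3$, then $R$ has exactly $\delta$ generators of degree $6$ and $\binom{\delta+1}2$ relations of degree $12$.
\item If $C$ is non-reduced and numerically connected of genus two, then $R$ is the non-negative part of one of the rings in Table \ref{tab}, and all these rings occur.
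\end{enumerate}
\end{main}

So the degrees $6$ and $12$ found in \cite{CFPR} are the correct bounds for reduced curves of every genus. On non-reduced curves they fail, and no bound independent of $r$ exists, even in genus two. We also obtain the 1-2-3 theorem for every numerically connected Gorenstein curve with ample canonical bundle, whether or not it lies on a smooth surface (Corollary \ref{cor:123}).

Two questions are left aside. For $g\ge3$ we do not count the generators of degree $\le4$, and Reid's theorem is finer than (a) where it applies. In genus two there is one further kind of curve with $H^0(\ko_C)=\IC$, namely a double structure on an integral curve of genus two. For it we have the bounds (d) and (e) but give no equations.

\section{Notation and preliminary results}

\subsection{Curves and duality}
We work over $\IC$. A curve is a non-empty projective Cohen--Macaulay scheme of pure dimension one. A sheaf on a curve is torsion-free if it has no non-zero subsheaf of finite length. Throughout, $C$ is a Gorenstein curve such that $\omega_C=\ko_C(K)$ is ample, so that $g=1-\chi(\ko_C)\ge2$. For a coherent sheaf $\kf$ on $C$ put
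\[e(\kf)=\chi(\kf(K))-\chi(\kf),\qquad \psi(\kf)=\chi(\kf(K))+\chi(\kf).\]
Both functions are additive, and $\psi(\ko_C)=0$. For a subcurve $B$ we write $e(B)=e(\ko_B)=\deg K|_B\ge1$.

The functor $\kf^*=\shom(\kf,\omega_C)$ is an exact involution on torsion-free sheaves. It preserves $e$, and $H^i(\kf^*)$ is dual to $H^{1-i}(\kf)$. The sheaf $\ko_B^*=\omega_B$ is the subsheaf of $\omega_C$ killed by $\ki_B$. If $B\ne C$, the annihilator of $\ki_B$ defines the \emph{residual} subcurve $B'\ne C$, and $\ki_B\,\omega_C=\omega_{B'}$. Since $\psi(\kf^*(-K))=-\psi(\kf)$, we obtain
\begin{equation}\label{eq:residual}
0\to\omega_{B'}\to\omega_C\to\omega_C|_B\to0,\qquad\psi(\ko_{B'})=\psi(\ko_B).
\end{equation}

We call $C$ \emph{numerically connected} if $\psi(\ko_B)=\deg K|_B-(2p_a(B)-2)$ is positive for every subcurve $B\neq C$. In \cite{CFHR} only generically Gorenstein subcurves are tested; this makes no difference if $C$ is reduced, lies on a smooth surface, or has genus two. If $C$ is reduced, then $\psi(\ko_B)$ is the length of $B\cap B'$. Hence connected reduced curves are numerically connected.

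The next lemma is a form of \cite[Lemma 2.4]{CFHR}.

\begin{lem}\label{lem:adj}
Let $Y\subseteq C$ be a subcurve and $\fa\subseteq\ko_Y$ an ideal of colength $\ell\le1$ with $H^1(\fa(mK))\ne0$. Then there are a subcurve $B\subseteq Y$ and a subsheaf $\kg\subseteq\omega_B$ of finite colength such that
\[-\chi(\ko_B)\ge\chi(\kg)\ge\chi(\ko_B)-\ell+m\,e(B).\]
If $\fa$ is the ideal of a point $p$ and the second inequality is an equality, then $p\in B$ and $\kg\cong\fm_p\ko_B(mK)$.
\end{lem}
\begin{proof}
By duality there is a non-zero map $\fa(mK)\to\omega_C$. Write its image as $\kg=(\fa/\ki)(mK)$, and let $\ko_B$ be $\ko_Y/\ki$ modulo its torsion. The torsion-free sheaf $\kg$ is generically isomorphic to $\ko_B$, so it lies in $\omega_B$ with finite colength. Finally $\chi(\ko_Y/\ki)\ge\chi(\ko_B)$, with equality only if $\ko_Y/\ki=\ko_B$.
\end{proof}

\subsection{Koszul homology}
Let $R$ be a finitely generated non-negatively graded algebra with $R_0=\IC$. Let $\gamma_n$ be the number of its minimal generators of degree $n$, let $S$ be the polynomial ring on a minimal set of generators, and put $\beta_{i,n}=\dim\Tor_i^S(R,\IC)_n$. Thus $\beta_{1,n}$ counts minimal relations. By definition, $R$ is \emph{$d$-bounded} if $\gamma_n=0$ for $n>d$ and $\beta_{i,n}=0$ for $n>d(i+1)$.

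For a finite-dimensional graded subspace $V\subset R_+$ we write $H_q(V;R)$ for the homology of the Koszul complex $\bigwedge^\bullet V\otimes R$, graded by total degree.

\begin{lem}\label{lem:koszul}
Suppose that $V$ lies in degrees $<d$ and that $H_q(V;R)$ vanishes in degrees $>d(q+1)$ for all $q\ge0$. Then $R$ is $d$-bounded, and
\[\beta_{i,d(i+1)}\ge i\binom{\gamma_d+1}{i+1}\qquad(i\ge1).\]
Equality holds if $H_q(V;R)_{d(q+1)}=0$ for all $q\ge1$.
\end{lem}
\begin{proof}
The case $q=0$ shows that $R$ is generated in degree $\le d$. Choose a graded subspace $W$ in degrees $\le d$ such that $V\oplus W$ generates $R$ and $\dim W_d=\gamma_d$. In the spectral sequence
\[E^2_{p,q}=H_p(W;H_q(V;R))\Rightarrow H_{p+q}(V\oplus W;R)\]
the term $E^2_{p,q}$ vanishes in degrees $>d(p+q+1)$. The abutment is $\Tor^S_\bullet(R,\IC)\otimes\bigwedge^\bullet U$, where $U$ is a space of redundant generators, all of degree $<d$. Hence $R$ is $d$-bounded and $\beta_{i,d(i+1)}=\dim H_i(V\oplus W;R)_{d(i+1)}$.

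In degree $d(i+1)$ the term $E^2_{i,0}$ survives, since the targets of all differentials vanish. It is the quotient of $\bigwedge^iW_d\otimes(R/VR)_d$ by the boundaries. These are spanned by the image of $\bigwedge^{i+1}W_d$ and by the tensors whose second factor is a product of elements of lower degree. So its dimension is $\gamma_d\binom{\gamma_d}i-\binom{\gamma_d}{i+1}=i\binom{\gamma_d+1}{i+1}$. Under the last hypothesis no other term contributes.
\end{proof}

\section{Gorenstein curves with ample canonical bundle}

We start with the base loci of the pluricanonical systems.

\begin{prop}\label{prop:pluri}
Assume that $H^0(\ko_C)=\IC$.
\begin{enumerate}
\item Every subcurve $B$ satisfies $\chi(\ko_B)+e(B)\ge0$, and $H^1(\ko_B(K))=0$ if $B\ne C$.
\item $H^1(mK)=0$ for $m\ge3$, and $|mK|$ is free for $m\ge4$.
\item The base locus of $|3K|$ is finite. Each base point $p$ lies on an integral subcurve $B$ with $e(B)=1$, $\chi(\ko_B)=-1$, $H^0(\ko_B(K))=0$ and $\fm_p\ko_B(3K)\cong\omega_B$.
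\item The base ideal $\fb$ of $|3K|$ satisfies $H^1(\fb(4K))=0$.
\end{enumerate}
\end{prop}
\begin{proof}
A proper ideal of $\ko_C$ has no non-zero sections. Hence every ideal has $\chi\le0$, and $H^1(\ko_B(K))^\vee=\Hom(\ko_B,\ko_C)=0$ for $B\ne C$. Since $\chi(\ko_C)+e(C)=g-1$, this gives (i).

Suppose that $H^1(\fa(mK))\neq0$, where $m\ge3$ and $\fa=\ko_C$ or $\fm_p$. Apply Lemma \ref{lem:adj}. As $\kg(-K)$ is an ideal of $\ko_C$,
\[0\ge\chi(\kg(-K))\ge\chi(\ko_B)-\ell+(m-1)e(B)\ge(m-2)e(B)-\ell.\]
So $m=3$, $\ell=e(B)=1$ and all these inequalities are equalities. This proves (ii). It also shows that $B$ is integral, $\chi(\ko_B)=-1$ and $\kg\cong\fm_p\ko_B(3K)$. Then $\kg=\omega_B$ because both have $\chi=1$, and $H^0(\ko_B(K))=0$ by (i). If the base locus were infinite, two distinct smooth points of such a curve $B$ would be linearly equivalent, which is impossible in genus two. This proves (iii).

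The space $H^1(\fb(4K))$ is dual to $\Hom(\fb(3K),\ko_C)$. Since $\fb(3K)$ is globally generated, a non-zero map to $\ko_C$ is surjective. It is then an isomorphism, because both sheaves are torsion-free with the same $e$. This contradicts $h^0(3K)=5(g-1)$.
\end{proof}

\begin{lem}\label{lem:nc}
Let $C$ be numerically connected.
\begin{enumerate}
\item If $Z\subseteq C$ is a closed subscheme with $\psi(\ko_Z)\le1$, then $H^0(\ko_Z(-mK))=0$ for $m\ge1$.
\item $H^0(\ko_C)=\IC$, $H^1(mK)=0$ for $m\ge2$, and $|2K|$ is free.
\end{enumerate}
\end{lem}
\begin{proof}
A sheaf of finite length $\ell$ has $\psi=2\ell$. So $\psi(\ko_Y)\ge0$ for every closed subscheme $Y$, with equality only for $Y=\emptyset$ and $Y=C$.

In (i), every ideal of $\ko_Z$ therefore has $\psi\le1$. A non-zero section of $\ko_Z(-mK)$ would give an ideal isomorphic to $\ko_Y(mK)$ with $Y\neq\emptyset$, and this has $\psi\ge2$.

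Similarly, a non-zero proper ideal of $\ko_C$ has $\psi<0$, so it is not generated by one section. Thus $H^0(\ko_C)$ is a field. The vanishing of $H^1(mK)$ is dual to (i) for $Z=C$. Finally, if $H^1(\fm_p(2K))\ne0$, then Lemma \ref{lem:adj} gives a subcurve with $\psi(\ko_B)+e(B)\le1$. This is impossible both for $B\neq C$ and for $B=C$.
\end{proof}

Let $\Phi\subsetneq C$ be the \emph{fixed curve} of $|K|$, that is, its base scheme with embedded and isolated points removed. It may be empty. For curves on a smooth surface, part (i) below is due to Konno and Mendes Lopes \cite{KML} and Konno \cite{Konno10}. Our proof adapts the estimate of \cite[Lemma 1.4]{KML}, with $\psi$ in place of intersection numbers.

\begin{prop}\label{prop:fixed}
Let $C$ be numerically connected.
\begin{enumerate}
\item $H^1(\ko_\Phi)=0$.
\item If $\kf$ is a coherent sheaf on $C$ with $H^1(\kf)=0$, then
\[H^0(\kf(3K))=H^0(K)\cdot H^0(\kf(2K))+H^0(2K)\cdot H^0(\kf(K)).\]
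\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: a filtration.} For a subcurve $Y$ take a maximal chain of globally generated ideals
\[0=\kj_0\subsetneq\kj_1\subsetneq\dots\subsetneq\kj_b=\ko_Y.\]
By maximality, every section of $\kj_i$ that is not in $\kj_{i-1}$ generates $\kj_i/\kj_{i-1}$. Hence $\kj_i/\kj_{i-1}\cong\ko_{Z_i}$ for a non-empty subscheme $Z_i\subseteq Y$. Moreover, evaluation at a point of $Z_i$ is injective on $H^0(\kj_i)/H^0(\kj_{i-1})$. Thus $h^0(\kj_i)=i$ and $b=h^0(\ko_Y)$.

\emph{Step 2: every subcurve $B\subseteq\Phi$ has $\chi(\ko_B)\ge1$, and if equality holds then $H^0(2K)\to H^0(\ko_B(2K))$ is onto.} The map $H^0(\omega_C)\to H^0(\omega_C|_B)$ is zero, and $H^1(\omega_C|_B)=0$. So \eqref{eq:residual} gives
\[h^0(\ko_{B'})=1+\chi(\ko_B(K))=\psi(\ko_{B'})+1-\chi(\ko_B).\]
Step 1 for $Y=B'$ gives $\psi(\ko_{B'})=\sum\psi(\ko_{Z_i})\ge h^0(\ko_{B'})$, whence $\chi(\ko_B)\ge1$. In case of equality all $\psi(\ko_{Z_i})$ equal $1$. Then $H^0(\ko_{B'}(-K))=0$ by Lemma \ref{lem:nc}, so $H^1(\omega_{B'}(K))=0$, and the restriction map is onto by \eqref{eq:residual}.

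Now apply Lemma \ref{lem:adj} to $Y=\Phi$ with $\ell=m\in\{0,1\}$. Its conclusion would contradict $\chi(\ko_B)\ge1$. Hence $H^1(\ko_\Phi)=0$, and $\ko_\Phi(K)$ is globally generated.

\emph{Step 3: the kernel bundle.} Let $\ke$ be the kernel of the surjection $H^0(2K)\otimes\ko_C\to\ko_C(2K)$. Apply Step 1 to $Y=\Phi$. By (i) we have $H^1(\kj_i)=0$, so $h^0(\ko_{Z_i})=\chi(\ko_{Z_i})=1$. Thus $Z_i$ is a point or a subcurve, and $H^1(\ke|_{Z_i})=0$ by Step 2. It follows that $H^1(\ke|_\Phi)=0$.

Since $H^1(\kf|_\Phi)=0$ and $\ko_\Phi(K)$ is ample and globally generated, the sheaf $\kf(K)|_\Phi$ is globally generated by Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{Laz}. Therefore $H^1(\ke\otimes\kf(K)|_\Phi)=0$. As $H^1$ is right exact and kills sheaves of finite length, this says that
\begin{equation}\label{eq:H1onto}
H^0(K)\otimes H^1(\ke\otimes\kf)\to H^1(\ke\otimes\kf(K))
\end{equation}
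is onto. The cokernel of $H^0(2K)\otimes H^0(\kf(K))\to H^0(\kf(3K))$ embeds in $H^1(\ke\otimes\kf(K))$ by the connecting map. The connecting map $H^0(\kf(2K))\to H^1(\ke\otimes\kf)$ is onto because $H^1(\kf)=0$. So (ii) follows from \eqref{eq:H1onto}.
\end{proof}

We now describe the non-reduced curves of genus two. As in \cite{CFPR}, sections of $mK$ are given degree $2m$, and subscripts on polynomials denote degrees.

\begin{prop}\label{prop:can2}
Let $C$ be non-reduced of genus two and $B=C_{\mathrm{red}}$. Then $B$ is integral, $e(B)=1$, $\ki_B^2=0$ and $\ki_B=\omega_B(-K)$. The curve $C$ is numerically connected if and only if $p_a(B)\le1$. In that case its canonical ring is
\begin{align*}
&\IC[y_1,y_2,u]/(u^2)&&\text{if }p_a(B)=0,\\
&\IC[y,\eta,v,u]/(\eta^2,\ u^2-f_{12}(y,v)-\eta f_{10}(y,v))&&\text{if }p_a(B)=1.
\end{align*}
Here $y_1,y_2,y,\eta$ have degree $2$, $\deg v=4$, $\deg u=6$, and $v^3$ occurs in $f_{12}$.
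\end{prop}
\begin{proof}
Since $e(C)=2$, the curve has a single component, of multiplicity two and degree one. Hence $B'=B$, which gives the first assertions. The only proper subcurve is $B$, and $\psi(\ko_B)=3-2p_a(B)$.

Let $p_a(B)\le1$. The map $H^1(\omega_B)\to H^1(\omega_C)$ is an isomorphism, being dual to $H^0(\ko_C)\to H^0(\ko_B)$, and $H^1(\omega_B(mK))=0$ for $m\ge1$. By \eqref{eq:residual} the canonical ring therefore maps onto $\bigoplus H^0(\ko_B(mK))$, with square-zero kernel $\bigoplus H^0(\omega_B((m-1)K))$.

If $B=\IP^1$, the quotient is $\IC[y_1,y_2]$, and the kernel is free over it on a generator $u$ of degree $6$. If $p_a(B)=1$, the quotient is the Weierstrass ring $\IC[y,v,u]/(u^2-f_{12})$, and the kernel is free over it on a generator $\eta$ of degree $2$. We lift the equation and complete the square in $u$.
\end{proof}

\section{Generalised Gorenstein spin curves}

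Let $(\kl,\mu)$ be a ggs structure on $C$. The sheaf $\kl$ is invertible at the generic points. So $\mu$ is symmetric and satisfies $\mu(a,b)c=a\mu(b,c)$, as both identities can be checked generically. The map $\kl\to\kl^*$ induced by $\mu$ is injective with finite cokernel, and both sheaves have $\chi=0$. Thus
\begin{equation}\label{eq:selfdual}
\kl\cong\kl^*.
\end{equation}
This is the notion of theta-characteristic used in \cite{Pi}.

Suppose that $C$ is reduced and connected, and let $\Sigma$ be the set of its separating nodes. The \emph{blocks} of $C$ are the connected components of its partial normalisation at $\Sigma$. A block $X$ is a Gorenstein subcurve, and $\omega_C|_X=\omega_X(D_X)$, where $D_X=\Sigma\cap X$ consists of smooth points of $X$.

\begin{lem}\label{lem:blocks}
Let $C$ be reduced and connected.
\begin{enumerate}
\item For each block $X$, either $X\cong\IP^1$ or $\omega_X$ is globally generated.
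\item $H^0(K)=\bigoplus_XH^0(\omega_X)$. For $m\ge2$ the restriction maps from $H^0(mK)$ to $H^0(mK|_X)$ and to $H^0(mK|_\Sigma)$ are onto.
\item $\kl=\bigoplus_X\kl_X$ is an orthogonal sum of ggs structures on the blocks.
\item $H^1(\kl(nK))=0$ for $n\ge1$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If two complementary subcurves of a reduced Gorenstein curve meet in a scheme of length one, they meet in a node \cite[Proposition 1.10]{Cat}. A block has no separating nodes, so all such intersections in it have length $\ge2$; that is, it is numerically $2$-connected. A numerically $2$-connected Gorenstein curve other than $\IP^1$ has a free canonical system \cite[Theorem 3.3]{CFHR}.

(ii) The genera of the blocks add up to $g$, which gives the first claim. The kernels of the two restrictions are $\omega_{X'}((m-1)K)$ and $\bigoplus_X\omega_X((m-1)K)$. They have no $H^1$, because an anti-ample line bundle on a reduced curve has no sections.

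(iii) At a node, $\kl$ is either free or the direct sum of free modules on the two branches. Suppose that it is free at $p\in\Sigma$, and let $Y$ be one of the two halves into which $p$ cuts $C$. Then \eqref{eq:selfdual} gives $(\kl|_Y)^*\cong\kl|_Y(-p)$, so $2\chi(\kl|_Y)=1$, which is absurd. Hence $\kl$ splits along the blocks. The summands are orthogonal, and so each is self-dual.

(iv) The dual space is $H^0(\kl(-nK))$. The square of a non-zero section would be a non-zero section of $(1-2n)K$.
\end{proof}

Our non-reduced examples are split ribbons in the sense of \cite{BE}, possibly over a non-reduced base.

\begin{exam}\label{ex:double}
Let $X$ be a Gorenstein curve with an ample line bundle $\ka$. Let $\km$ be a torsion-free sheaf on $X$ with a generic isomorphism $s\colon\km\otimes\km\to\ka$. Put
\[\ko_C=\ko_X\oplus\epsilon(\omega_X\otimes\ka^{-1}),\quad\epsilon^2=0,\qquad\kl=\km\oplus\shom(\km,\omega_X),\]
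where the ideal $(\epsilon)$ maps the first summand of $\kl$ to the second by means of $s$. By relative duality $\omega_C=\ka\oplus\epsilon\,\omega_X$ is the pull-back of $\ka$. So $C$ is Gorenstein with ample canonical bundle, of genus $\deg\ka+1$. The formula
\[\mu\big((m,\phi),(m',\phi')\big)=s(m,m')+\epsilon\big(\phi(m')+\phi'(m)\big)\]
defines a ggs structure. Its half-canonical ring maps onto $\bigoplus_{n\ge0}H^0(\ka^n)\oplus H^0(\km\otimes\ka^n)$.
\end{exam}

\section{Half-canonical rings}

\subsection{Definition and degree bounds}
From now on we assume that $H^0(\ko_C)=\IC$.

\begin{defin}
For a ggs structure $(\kl,\mu)$ on $C$ put $\kf_{2n}=\ko_C(nK)$, $\kf_{2n+1}=\kl(nK)$ and $R_n=H^0(\kf_n)$. Using $\mu$ we form the graded rings
\[\Rh=\bigoplus_{n\in\IZ}R_n\ \supseteq\ R=\bigoplus_{n\ge0}R_n\ \supseteq\ \Rev=\bigoplus_{n\ge0}R_{2n}.\]
The \emph{index} $r$ is the least positive integer such that $H^1(\kl(nK))=0$ for all $n\ge r$.
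\end{defin}

\begin{thm}\label{thm:bounds}
The ring $R$ is $d$-bounded, where
\begin{enumerate}
\item[(a)] $d=4$ if $C$ is reduced without separating nodes and $g\ge3$;
\item[(b)] $d=6$ if $C$ is reduced;
\item[(c)] $d=2r+5$ if $C$ is numerically connected;
\item[(d)] $d=14$ if $r=1$;
\item[(e)] $d=2r+13$ if $r\ge2$.
\end{enumerate}
There are examples with a minimal generator of degree $d$ and a minimal relation of degree $2d$: in \textup{(a)} for every $g\ge3$, in \textup{(b)} for every $g\ge2$, in \textup{(c)} for every $g\ge2$ and $r\ge1$, and in \textup{(d)}, \textup{(e)} for $g=3$ and every $r$.
\end{thm}

\begin{thm}\label{thm:counts}
Let $C$ be reduced of genus $g\ge3$ with $\delta$ separating nodes. Then $R$ is Gorenstein, and
\[\gamma_6=\delta,\qquad\beta_{i,6(i+1)}=i\binom{\delta+1}{i+1}\quad(i\ge1),\qquad\gamma_5=\sum_Xb_X.\]
The sum runs over the blocks. If $X\cong\IP^1$ then $b_X=2\deg D_X-4$. Otherwise $b_X$ is the number of points of $D_X$ at which all sections of $\kl_X$ vanish.
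\end{thm}

\subsection{First observations}

\begin{lem}\label{lem:pencil}
Let $s\in R_a$ and $s'\in R_b$ have no common zero, where $0<a\le b$ are even.
\begin{enumerate}
\item The sequence $s,s'$ is regular on $\Rh$, and the degree $n$ part of $A=\Rh/(s,s')$ embeds in $H^1(\kf_{n-a-b})$.
\item Suppose that $H^1(\kf_n)=0$ for $n>\nu$, and that $V\subseteq R_1\oplus\dots\oplus R_b$ contains $s,s'$. Then $H_q(V;R)$ vanishes in degrees $>bq+a+b+\nu$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from the exact sequence
\[0\to\kf_{n-a-b}\to\kf_{n-a}\oplus\kf_{n-b}\to\kf_n\to0.\]
It gives $H_q(V;\Rh)=H_q(V/\langle s,s'\rangle;A)$, which vanishes in the stated range. Since $\Rh/R$ lies in negative degrees, $H_{q+1}(V;\Rh/R)$ vanishes in degrees $\ge bq+b$. As $\nu\ge2$, this proves (ii).
\end{proof}

The following is a weighted version of Green's duality theorem \cite{Green}.

\begin{lem}\label{lem:duality}
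Let $C$ be numerically connected. Let $\Lambda=\Rev$, or let $r=1$ and $\Lambda=R$. Then $\Lambda$ is Gorenstein. If $\Lambda$ is finite over $\Sym V$, then $H_q(V;\Lambda)_n^\vee$ is a quotient of the space of alternating multilinear maps $c\colon V^{q+2}\to\Lambda$ that lower the total degree by $n-2$ and satisfy
\begin{equation}\label{eq:cocycle}
\sum_{i=0}^{q+2}(-1)^ia_i\,c(a_0,\dots,\widehat{a_i},\dots,a_{q+2})=0\qquad(a_i\in V).
\end{equation}
\end{lem}
\begin{proof}
By \eqref{eq:selfdual}, multiplication identifies $\kf_{2-n}$ with $\kf_n^*$. So $R_n^\vee=H^1(\kf_{2-n})$, compatibly with the module structures. By Lemma \ref{lem:nc} and the hypothesis on $r$, the sheaves $\kf_n$ of the relevant parities have no sections for $n<0$. Hence $\Lambda$ is Cohen--Macaulay of dimension two, and its graded dual is $H^2_\fm(\Lambda)(2)$. This means that $\Lambda$ is Gorenstein. Over $\Sym V$ we get
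\[\Tor_q(\IC,\Lambda)_n^\vee=\Ext^q(\IC,H^2_\fm(\Lambda))_{2-n}=\Ext^{q+2}(\IC,\Lambda)_{2-n},\]
because $H^2_\fm$ is the only non-zero local cohomology module. The last group is computed by Koszul cochains.
\end{proof}

\begin{lem}\label{lem:top}
Let $C$ be numerically connected and $(\Lambda,V)=(\Rev,R_2\oplus R_4)$, or let $C$ be reduced and $(\Lambda,V)=(R,R_1\oplus R_2\oplus R_4)$. Then $H_q(V;\Lambda)_n=0$ for $n\ge4q+9$. If $g\ge3$ and $q\le1$, the same holds for $n=4q+8$.
\end{lem}
\begin{proof}
First, an element of $R_0$ or $R_2$ killed by $R_2$ is zero. For $R_2$ this holds because such an element is a section of $\omega_\Phi$, and $H^0(\omega_\Phi)=0$ by Proposition \ref{prop:fixed}. If $C$ is reduced, an element of $R_1$ killed by $R_1$ has square zero, so it vanishes too.

Let $c$ be as in Lemma \ref{lem:duality} and put $j=q+2$. On arguments $v_1,\dots,v_j\in R_4$ it takes values of degree $4q+10-n$. If $n\ge4q+9$, then $c$ vanishes for degree reasons whenever an argument lies in $R_1$ or $R_2$. By \eqref{eq:cocycle} the values $c(v_1,\dots,v_j)$ are then killed by $\Lambda_1$ and $\Lambda_2$. So $c=0$.

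If $n=4q+8$, the only other values that can be non-zero are the scalars $c(y,v_1,\dots,v_{j-1})$ with $y\in R_2$. Suppose that one of them is non-zero. Then \eqref{eq:cocycle} for $(y,v_1,\dots,v_j)$ shows that every $v_j\in R_4$ lies in $yR_2+\langle v_1,\dots,v_{j-1}\rangle$. Thus $3g-3\le g+q+1$, which is false for $g\ge3$ and $q\le1$. So these scalars vanish, and we conclude as before.
\end{proof}

\begin{cor}\label{cor:123}
If $C$ is numerically connected, then $\Rev$ is $6$-bounded. In the usual grading, the canonical ring is thus generated in degree $\le3$ and related in degree $\le6$.
\end{cor}
\begin{proof}
Take $V=R_2\oplus R_4$. For $g\ge3$, Lemma \ref{lem:top} shows that $H_0(V;\Rev)$ vanishes in degrees $\ge8$. For $g=2$ the same is true, because $\Rev$ is generated in degree $\le6$ by \cite[Proposition 3.3]{CFPR} and Proposition \ref{prop:can2}, which settles the remaining degree $8$. For $q\ge1$ we have $4q+8\le6(q+1)$. Now apply Lemma \ref{lem:koszul}.
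\end{proof}

\subsection{Arbitrary curves: cases (d) and (e)}
Take $V=R_6\oplus R_8$. By Proposition \ref{prop:pluri} there are $s\in R_6$ and $s'\in R_8$ without common zero, and Lemma \ref{lem:pencil} applies with $\nu=\max(4,2r-1)$. For $q\ge1$ the degrees of $H_q(V;R)$ are therefore at most
\[8q+\max(18,2r+13)\le8q+d+4\le d(q+1).\]
Moreover $R/VR$ vanishes in even degrees $\ge20$ and in odd degrees $\ge2r+15$. By Lemma \ref{lem:koszul} it remains to show that it vanishes in degrees $16$ and $18$, and in degree $15$ if $r=1$.

\emph{Degree $16$.} In the notation of Lemma \ref{lem:pencil}, $A_{16}\subseteq H^1(K)=\IC$ and $A_8\subseteq H^1(-3K)=R_8^\vee$. The multiplication $R_8\times A_8\to A_{16}$ is the Serre pairing. Since $\dim A_8\ge7(g-1)-g-1>0$, we get $A_{16}=R_8A_8$.

\emph{Degrees $n=15$ and $n=18$.} Here $H^1(\kf_{n-12})=0$. The kernel of the surjection $R_6\otimes\kf_{n-6}\to\fb\kf_n$ receives the Koszul map from $\bigwedge^2R_6\otimes\kf_{n-12}$, which is onto away from the finitely many base points. So this kernel has no $H^1$, and
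\[R_n/R_6R_{n-6}\subseteq\kf_n/\fb\kf_n.\]
By Proposition \ref{prop:pluri}(iv), $R_8$ maps onto $\kf_8/\fb\kf_8$. Hence it suffices to show that $\kf_{n-8}$ is generated by global sections at each base point $p$ of $|3K|$. For $n=18$ this holds because $|5K|$ is free.

Let $n=15$ and $r=1$, and suppose that $\kl(3K)$ is not generated at $p$. Then there is a subsheaf $\kl_1\subset\kl$ with quotient $\IC_p$ and $H^1(\kl_1(3K))\ne0$. By \eqref{eq:selfdual} we have $\kl\subset\kl_1^*$, again with quotient $\IC_p$. The sheaf $\kl_1^*(-3K)$ has a non-zero section, while $\kl(-3K)$ has none. This section generates a copy of $\ko_Z$, where $Z$ is a subcurve through $p$, and $\fm_p\ko_Z(3K)\subseteq\kl$.

Since $H^0(\kl(-K))=0$, we get $\chi(\ko_Z)-1+2e(Z)\le0$. Together with Proposition \ref{prop:pluri}(i) this forces $e(Z)=1$ and $\chi(\ko_Z)=-1$. Let $B\ni p$ be as in Proposition \ref{prop:pluri}(iii). If $Z\ne B$, then $Z\cup B$ has $\chi\le-3$ and $e=2$, which is impossible. So $Z=B$, and $\omega_B$ embeds in $\kl$.

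Dualising, we obtain a non-zero map $\kl\to\ko_B$. Its image $\kj$ has $H^1(\kj(K))=0$, whereas $\chi(\ko_B(K))=0$. So $\kj=\ko_B$, and $\kl|_B$ is trivial modulo torsion. But then $\mu|_B$ gives a non-zero section of $\ko_B(K)$, a contradiction.\qed

\subsection{Numerically connected curves: case (c)}\label{sec:c}
Take $V=R_2\oplus R_4$. The ring $R/VR$ vanishes in even degrees $\ge8$ by the proof of Corollary \ref{cor:123}. It vanishes in odd degrees $\ge2r+7$ by Proposition \ref{prop:fixed}(ii), applied to $\kf=\kl(nK)$ with $n\ge r$. Since $|2K|$ is free, Lemma \ref{lem:pencil} applies with $a=b=4$ and $\nu=\max(2,2r-1)$. For $q\ge1$ the degrees of $H_q(V;R)$ are thus at most
\[4q+\max(10,2r+7)\le4q+d+3\le d(q+1),\]
as $d=2r+5\ge7$. We conclude by Lemma \ref{lem:koszul}.\qed

\subsection{Reduced curves: cases (a), (b) and Theorem \ref{thm:counts}}
By Lemma \ref{lem:blocks}(iv) we have $r=1$, so $R$ is Gorenstein by Lemma \ref{lem:duality}.

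\subsubsection{Case (a)}
Take $V=R_1\oplus R_2$. Since $|K|$ is free, Lemma \ref{lem:pencil} shows that $H_q(V;R)$ lies in degrees $\le2q+6$. For $q\ge1$ this is at most $4(q+1)$. It remains to show that $H_0(V;R)$ vanishes in degrees $5$ and $6$. Let $c$ be a bilinear map as in Lemma \ref{lem:duality}.

In degree $6$, the map $c$ is a scalar form on $R_2$. Any two independent elements of $R_2$ extend to three because $g\ge3$, so \eqref{eq:cocycle} gives $c=0$.

In degree $5$, the values of $c$ are $c(y,y')\in R_1$ and $\lambda_x(y)=c(x,y)\in\IC$, where $x\in R_1$ and $y,y'\in R_2$. Equation \eqref{eq:cocycle} gives
\[\lambda_{x'}(y)\,x=\lambda_x(y)\,x',\qquad x\,c(y,y')=\lambda_x(y')\,y-\lambda_x(y)\,y'.\]
Suppose that $\lambda_x\ne0$. Then $R_1=\IC x$ by the first equation, and $\ker\lambda_x\subseteq\IC x^2$ by the second. This contradicts $g\ge3$. So all $\lambda_x$ vanish, $c(y,y')$ is killed by $R_1$, and $c=0$. Lemma \ref{lem:koszul} now proves (a), and with it Theorem \ref{thm:counts} for $\delta=0$.

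\subsubsection{Multiplication on a block}
Fix a block $X$ and write $D=D_X$ and $L=\kl_X$. In this paragraph cohomology is taken on $X$. By Lemma \ref{lem:blocks}, the odd part of $R$ splits along the blocks. On the summand of $X$, the space $R_2$ acts through $H^0(\omega_X)$, and $R_{2m}$ acts through all of $H^0(mK)$ for $m\ge2$. We claim:
\begin{enumerate}
\item[(1)] $H^0(L(3K))\subseteq R_1R_6+R_2R_5+R_3R_4$;
\item[(2)] if $D\ne0$, then $H^0(3K-D)\subseteq R_2R_4+R_3R_3$;
\item[(3)] if $D\ne0$, the part of $R_1R_4+R_2R_3$ in $H^0(L(2K))$ has codimension $b_X$.
\end{enumerate}

Suppose first that $X=\IP^1$, and put $m=\deg D$. Then $K|_X=\ko(m-2)$ with $m\ge3$, and $L=\ko(-1)$. The spaces $R_1$ and $R_2$ vanish on $X$, and $L(K)=\ko(m-3)$. So $R_3R_4$ gives (1), $R_3R_3$ gives (2), and (3) reads $h^0(\ko(2m-5))=2m-4$.

Otherwise, choose two sections generating $\omega_X$. For any sheaf $\kf$ on $X$ they give an exact sequence
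\begin{equation}\label{eq:bpf}
0\to\kf\otimes\omega_X^{-2}\to(\kf\otimes\omega_X^{-1})^{\oplus2}\to\kf\to0.
\end{equation}
For $\kf=\ko_X(3K-D)$ the first term is $\omega_X(2D)$. It has no $H^1$ if $D\neq0$, which proves (2).

For $\kf=L(3K-D)$ the first term is $L(K+D)$, which has no $H^1$. So $R_2R_5$ contains all sections of $L(3K)$ that vanish on $D$. Elements of $R_4$ and $R_6$ take arbitrary values on $D$. For (1) it is therefore enough that at each $p\in D$ one of the sheaves $L$, $L(K)$ has a non-vanishing section. If $L(K)$ has none, then $H^1(L(K-p))\neq0$, so there is a non-zero $t\in H^0(L(p-K))$. Let $y\in H^0(\omega_X)$ be non-zero on every component. Then $yt\in H^0(L(p-D))$, and $yt^2$ is a non-zero section of $\ko_X(2p-2D)$. Hence $D=p$ and $yt^2$ is a non-zero constant. So $yt$ is a section of $L$ that does not vanish at $p$. This proves (1).

For (3), apply \eqref{eq:bpf} to $\kf=L(2K-D)$ and to $\kf=\ko_X(2K-D)$. The middle terms are sums of copies of $L(K)$ and of $\omega_X(D)$, so they have no $H^1$. We get surjections
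\[H^0(L(2K-D))\to H^1(L(D)),\qquad H^0(2K-D)\to H^1(\ko_X(D)).\]
They are compatible with multiplication by $H^0(L)$, and the kernel of the first lies in $R_2R_3$. The map $H^0(L)\otimes H^1(\ko_X(D))\to H^1(L(D))$ is onto. Indeed, its dual
\[H^0(L(-D))\to\Hom\big(H^0(L),H^0(\omega_X(-D))\big)\]
is injective, because non-zero sections have non-zero squares. So $H^0(L(2K-D))\subseteq R_1R_4+R_2R_3$.

The sequence \eqref{eq:bpf} also gives $H^1(L(2K-D))=0$. Hence the quotient of $H^0(L(2K))$ by $H^0(L(2K-D))$ is $L(2K)|_D$. There the image of $R_2R_3$ is zero. The image of $R_1R_4$ is the sum of the fibres at those points where $L$ has a non-vanishing section. This proves (3).

\subsubsection{End of the proofs}
Take $V=R_1\oplus R_2\oplus R_4$. By (1) and Section \ref{sec:c}, the ring $R/VR$ vanishes in degrees $\ge7$. For $q\ge1$, Lemma \ref{lem:top} shows that $H_q(V;R)$ vanishes in degrees $>6(q+1)$, and also in degree $6(q+1)$ if $g\ge3$. Lemma \ref{lem:koszul} gives (b), and for $g\ge3$ it gives $\beta_{i,6(i+1)}=i\binom{\gamma_6+1}{i+1}$.

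Let $\delta>0$. The formula for $\gamma_5$ is (3). By Lemma \ref{lem:blocks}, elements of $R_2$ and products of two odd elements vanish on $\Sigma$. Hence so do all decomposable elements of $R_6$. Conversely, the kernel of the surjection $R_6\to H^0(3K|_\Sigma)$ is $\bigoplus_XH^0(X,3K-D_X)$, which is decomposable by (2). Thus $\gamma_6=\delta$.\qed

\subsection{The bounds are attained}
By Lemma \ref{lem:koszul}, which applied in every case, a minimal generator of degree $d$ forces a minimal relation of degree $2d$. So we only need to exhibit generators.

\subsubsection{Cases (a) and (b)}
For (a), take a smooth hyperelliptic curve with a non-effective theta-characteristic. Then $R_1=0$ and $\dim R_2R_2=2g-1<\dim R_4$. For (b), take a chain of $g$ elliptic curves $X$ with $\kl=\bigoplus\ko_X$. The computation of $\gamma_6$ above is valid for all $g\ge2$ and gives $\gamma_6=g-1$.

\subsubsection{Case (c)}
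Put $h=\lfloor g/2\rfloor$. For $g\ge3$, let $X$ be a nodal curve consisting of a line $\IP^1$ with elliptic tails $E_1,\dots,E_h$ attached at points $p_j$. Let $D$ consist of $g+1-2h$ further points of the line. For $g=2$, take $X=E_1$ and $D=p_1$. Then $\ka=\omega_X(D)$ is ample of degree $g-1$, and $\ka|_{E_j}=\ko(p_j)$.

Choose non-trivial $\alpha_j\in\Pic^0(E_j)$. Let $\km$ be the direct sum of the sheaves $\alpha_j(-rp_j)$ and, if $g\ge3$, of $\ko_{\IP^1}(-1)$. On each component $Y$ the square of the summand admits a non-zero map to $\omega_Y\subseteq\ka$. So Example \ref{ex:double} gives a ggs structure on a curve $C$ of genus $g$, and its index is $r$.

The curve $C$ is numerically connected. Indeed, for a subcurve $Z$ the sheaf $\ko_Z$ is an extension of $\ko_{Y_1}$ by $\ko_{Y_2}(-D)$, where $Y_2\subseteq Y_1\subseteq X$ are closed subschemes. Discard their embedded and isolated points, and let $n_i$ be the number of points in which $Y_i$ meets the rest of $X$. Then
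\[\psi(\ko_Z)\ge n_1+n_2+\deg D|_{Y_1}-\deg D|_{Y_2}.\]
This is positive unless $Y_1=Y_2=X$, in which case $Z=C$.

The odd part of $R$ maps onto $\bigoplus_j\bigoplus_nH^0(\alpha_j((n-r)p_j))$. For each $j$, this module begins with dimension $1$ in degree $2r+3$ and has dimension $2$ in degree $2r+5$. Since $h^0(\ko_{E_j}(p_j))=1$, we get $\gamma_{2r+5}\ge h$. In particular the bound on the $i$-th syzygies is attained for $1\le i\le h$.

\subsubsection{Cases (d) and (e)}
Let $B$ be a smooth curve of genus two and $p\in B$, so that $p$ is a base point of $|K_B+p|$. Choose a non-effective class $H$ of degree one with $3H\sim K_B+p$. This is possible, since at most one of the $81$ solutions is effective. Then $E=K_B-2H$ is non-trivial of degree zero, and $H^1(E)=H^0(2H)^\vee$ is spanned by one element $\xi$.

Let $\pi\colon X\to B$ be the split ribbon with $\ko_X=\ko_B\oplus\ko_B(E)$. The kernel of $\Pic X\to\Pic B$ is $H^1(E)$. Let $\kg(m,c)$ be the twist of $\pi^*\ko_B(mH)$ by the class $c\xi$. It is an extension of $\ko_B(mH)$ by $\ko_B(K_B+(m-2)H)$, and the connecting map is the cup product with $c\xi$. For $c\ne0$ this map is bijective when $m=0$ or $m=2$. Hence, for $c\neq0$:
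\begin{itemize}
\item $H^1(\kg(m,c))=0$ if and only if $m\ge1$;
\item the restriction $H^0(\kg(m,c))\to H^0(B,mH)$ is zero for $m\le2$ and onto for $m\ge3$.
\end{itemize}
We apply Example \ref{ex:double} with $\ka=\kg(1,1)$. The curve $C$ has genus three, and $h^0(\ko_C)=h^0(\ko_X)+h^1(\ka)=1$. The restriction of $\Rev$ to $B$ is $\IC\oplus\bigoplus_{m\ge3}H^0(mH)$. In both choices of $\km$ below, $\km\otimes\ka^{-n}$ has no sections for $n\ge1$. So the second summand of $\kl$ does not affect the index.

For $r\ge2$ take $\km=\kg(1-r,1)$, and let $s$ be a section of $\ka\otimes\km^{-2}=\kg(2r-1,-1)$ that is non-zero on $B$. The index is $r$. The restriction of the odd part of $R$ to $B$ is $\bigoplus_{m\ge3}H^0(mH)$, where $H^0(mH)$ has degree $2m+2r-1$. So $R_{2r+13}$ maps onto $H^0(7H)$, which has no base points. The decomposable elements map into $H^0(3H)\cdot H^0(4H)$, so they vanish at $p$. Thus $\gamma_{2r+13}>0$.

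For $r=1$ choose a non-effective theta-characteristic $\theta$ on $B$ such that $2H-\theta$ is not effective. At most one of the ten candidates fails: $2H-\theta\sim x$ implies $2x\sim H+p$, and $h^0(H+p)=1$. Since $2(\theta-H)\sim H-p$, the twist $\km$ of $\pi^*\ko_B(\theta-H)$ by $\xi/2$ satisfies $\km^2\cong\ka(-\pi^*p)$. This gives a map $s$ that vanishes at $p$.

The sheaf $\km\otimes\ka^n$ is an extension of $\ko_B(\theta+(n-1)H)$ by $\ko_B(K_B+\theta+(n-3)H)$. These have no $H^1$ for $n\ge1$, by the choice of $\theta$ and because $2H\not\sim K_B$. So the index is $1$. Again $R_{14}$ maps onto $H^0(7H)$. Products of two even elements of positive degree vanish at $p$ as before, and products of two odd elements vanish at $p$ because $s$ does. Thus $\gamma_{14}>0$, and Theorem \ref{thm:bounds} is proved.\qed

\section{Non-reduced curves of genus two}

\subsection{Classification}
The equations are simplest for the full ring $\Rh$. One recovers $R$ by discarding the negative degrees.

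\begin{thm}\label{thm:genus2}
Let $(\kl,\mu)$ be a ggs structure on a non-reduced, numerically connected Gorenstein curve of genus two with ample canonical bundle. Then $\Rh$ is one of the rings of Table \ref{tab}. Conversely, every ring in the table arises in this way.
\end{thm}

\begin{table}[ht]
\caption{The rings $\Rh$ of non-reduced curves of genus two}\label{tab}
\centering\small
\begin{tabular}{lll}\toprule
Type&Variables and degrees&Relations\\\midrule
$\mathrm I(k)$, $k\ge-1$&
$\begin{pmatrix}y_1&y_2&z&w\\2&2&3+2k&3-2k\end{pmatrix}$&
$\begin{array}{l}w^2=0,\ \ z^2=s(y_1,y_2),\\ \text{where }s\ne0\end{array}$\\\midrule
$\mathrm{II}(k)$, $k\ge0$&
$\begin{pmatrix}y&v&u&z&w\\2&4&6&1+2k&1-2k\end{pmatrix}$&
$\begin{array}{l}w^2=0,\ \ z^2=s_1u+s_2,\\u^2=f_{12}+zwf_{10}\end{array}$\\\midrule
$\mathrm{III}(k)$, $k\ge0$&
$\begin{array}{l}\begin{pmatrix}y&\eta&v&u\\2&2&4&6\end{pmatrix},\\[3mm]
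\begin{pmatrix}z_1&z_2&w_1&w_2\\3+2k&5+2k&5-2k&3-2k\end{pmatrix}\end{array}$&
$\begin{array}{l}\eqref{eq:format},\text{ with the}\\\text{matrices }\eqref{eq:matrices}\end{array}$\\\bottomrule
\end{tabular}
\end{table}

All relations are homogeneous. In types II and III the coefficients $f_{10},f_{12},s_i$ lie in $\IC[y,v]$, the monomial $v^3$ occurs in $f_{12}$, and $(s_1,s_2)\ne(0,0)$; the subscripts of the $s_i$ are only labels. In type III we write $z=(z_1,z_2)^t$ and $w=(w_1,w_2)^t$, and the relations are
\begin{equation}\label{eq:format}
\begin{gathered}
\eta^2=0,\qquad u^2=f_{12}+\eta f_{10},\\
\eta z=\sigma w,\qquad\eta w=0,\qquad uz=Uz+\tau w,\qquad uw=U^tw,\\
zz^t=(u+U)\sigma+\eta\tau,\qquad zw^t=\eta(u+U),\qquad ww^t=0.
\end{gathered}
\end{equation}
Here $f_{12}=a^2+bv$ and
\begin{equation}\label{eq:matrices}
U=\begin{pmatrix}a&v\\b&-a\end{pmatrix},\quad
\sigma=\begin{pmatrix}s_1&s_2\\s_2&\frac{bs_1-2as_2}v\end{pmatrix},\quad
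\tau=\begin{pmatrix}s_3&\frac{f_{10}s_1-2as_3}{2v}\\[1mm]\frac{f_{10}s_1-2as_3}{2v}&\frac{f_{10}s_2-bs_3}v\end{pmatrix}.
\end{equation}
The polynomials $a,b,s_1,s_2,s_3\in\IC[y,v]$ have degrees $6,8,4k,4k+2,4k+4$. The entries of \eqref{eq:matrices} are required to be polynomials; that is, $v$ divides the $2\times2$ minors of
\[\begin{pmatrix}s_1&s_2&s_3\\2a&b&f_{10}\end{pmatrix}.\]

\begin{rem}
The curve $C_{\mathrm{red}}$ has genus zero in type I and genus one in types II and III. We have $h^0(\kl)=|k|$, except that $h^0(\kl)=2$ in type $\mathrm{II}(0)$. The index is $k+1$ in type II and $\max(1,k)$ otherwise. So $R=\Rh$, and $R$ is Gorenstein, in exactly six cases: $\mathrm I(-1)$, $\mathrm I(0)$, $\mathrm I(1)$, $\mathrm{II}(0)$, $\mathrm{III}(0)$ and $\mathrm{III}(1)$. The last one needs a generator of degree $7$.
\end{rem}

\subsection{The odd part as a quadratic module}
We use the notation of Proposition \ref{prop:can2}. If $p_a(B)=0$, put $P=\IC[y_1,y_2]$; then $\Rev$ has $P$-basis $1,u$. If $p_a(B)=1$, put $P=\IC[y,v]$; then $\Rev$ has $P$-basis $1,\eta,u,\eta u$. Let $\lambda\colon\Rev\to P$ be the coefficient of the last basis element. It freely generates the $\Rev$-module $\Hom_P(\Rev,P)$.

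Let $N$ be the odd part of $\Rh$. By Lemma \ref{lem:pencil} it is a free $P$-module, of the same rank as $\Rev$. By \eqref{eq:selfdual} we have $N\cong\Hom_{\Rev}(N,\Rev)$. Hence the symmetric form $\langle m,m'\rangle=\lambda(mm')$ on $N$ is unimodular. Let $N'\subset N$ be the submodule of sections killed by $\ki_B$.

\begin{lem}\label{lem:basis}
The $P$-module $N$ has a homogeneous basis $\{z_i,w_i\}$ such that the $w_i$ form a basis of $N'$, and
\[\langle z_i,z_j\rangle=\langle w_i,w_j\rangle=0,\qquad\langle z_i,w_j\rangle=\delta_{ij}.\]
\end{lem}
\begin{proof}
Let $\kl'\subset\kl$ be the subsheaf killed by $\ki_B$. Generically $\kl'=\ki_B\kl$, so $\mu(\kl',\kl')=0$. The quotient $\km=\kl/\kl'$ is $\kl|_B$ modulo torsion, and $\mu$ identifies $\kl'$ with $\km^*$. The line bundle $\ki_B$ on $B$ has degree $2p_a(B)-3$. So the injection $\ki_B\otimes\km\to\km^*$ gives $\chi(\km)\le\chi(\ko_B)$.

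We claim that all connecting maps
\[H^0(\km(nK))\to H^1(\kl'(nK))=H^0(\km(-nK))^\vee\]
vanish. If source and target are both non-zero, then $\ko_B$ embeds in $\km(nK)$ and in $\km(-nK)$. This forces $n=0$ and $\km\cong\ko_B$. In that case let $x_\alpha$ be local lifts to $\kl$ of the generator of $\km$. We have
\[x_\alpha^2-x_\beta^2=2x_\beta(x_\alpha-x_\beta).\]
So the class of the cocycle $(x_\alpha-x_\beta)$ maps to zero under the isomorphisms $H^1(\kl')\cong H^1(\omega_B)\cong H^1(\omega_C)$. This proves the claim.

Thus $N/N'=\bigoplus_nH^0(\km(nK))$. This module is free over $P$, by the argument of Lemma \ref{lem:pencil}(i). So $N'$ is an isotropic direct summand of half the rank, and it is dual to $N/N'$. Choose dual bases $z_i$, $w_i$, and replace $z_i$ by $z_i-\frac12\sum_j\langle z_i,z_j\rangle w_j$.
\end{proof}

\subsection{Type I}
Let $p_a(B)=0$. Then $N=Pz\oplus Pw$, and $\deg z+\deg w=6$. For $m,m'\in N$ we have $mm'=\langle um,m'\rangle+\langle m,m'\rangle u$. Hence $w^2=0$, $zw=u$ and $z^2=s\in P$. Here $s\ne0$, because $z$ generates $\kl$ at the generic point. So $\deg z=3+2k$ with $k\ge-1$. The ring $\mathrm I(k)$ maps onto $\Rh$, and both are free of rank four over $P$. Hence they are isomorphic.

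\subsection{Types II and III}
Let $p_a(B)=1$. For $m,m'\in N$ we now have
\[mm'=\langle\eta um,m'\rangle+\langle um,m'\rangle\eta+\langle\eta m,m'\rangle u+\langle m,m'\rangle\eta u.\]
Define $2\times2$ matrices over $P$ by
\[\sigma_{ij}=\langle\eta z_i,z_j\rangle,\qquad\tau_{ij}=\langle uz_i,z_j\rangle,\qquad U_{ij}=\langle uz_i,w_j\rangle.\]
Then $\sigma$ and $\tau$ are symmetric, and the relations \eqref{eq:format} hold. They reduce every monomial to a $P$-linear combination of the basis $1,\eta,u,\eta u,z_1,z_2,w_1,w_2$, so they present $\Rh$. The identities $\eta u=u\eta$ and $u^2=f_{12}+\eta f_{10}$ on $N$ are equivalent to
\begin{equation}\label{eq:conditions}
U^2=f_{12},\qquad U\sigma=\sigma U^t,\qquad U\tau+\tau U^t=f_{10}\,\sigma.
\end{equation}
Moreover $\det\sigma\ne0$, because $N'$ is the kernel of $\eta$.

Let $d_i=\deg z_i$, with $d_1\le d_2$. Then $\deg w_i=8-d_i$, $\deg U_{ij}=6+d_i-d_j$ and $\deg\sigma_{ij}=d_i+d_j-6$. Every element of $P_6$ is divisible by $y$, so $f_{12}$ is not a square. By Cayley--Hamilton $U$ has trace zero, and $f_{12}=U_{11}^2+U_{12}U_{21}$. Therefore both $U_{12}$ and $U_{21}$ contain a pure power of $v$, and $d_2-d_1$ is $2$ or $6$. As $d_1$ is odd, $d_1+d_2$ is divisible by $4$. It is at least $6$ because $\det\sigma\ne0$. So $d_1+d_2=8+4k$ with $k\ge0$.

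\emph{The case $d_2-d_1=6$.} Here $U_{12}$ is a non-zero constant, which we scale to $1$. By \eqref{eq:format} we have $z_1w_2=\eta$, and $z_2$, $w_1$ are polynomials in $y,v,u,z_1,w_2$. Put $w=w_2$ and $z=z_1-\frac12\tau_{11}w_2$. Then $zw=\eta$ and $z^2=\sigma_{11}u+(U\sigma)_{11}$, which is non-zero since $z\notin N'$. So the ring $\mathrm{II}(k)$ maps onto $\Rh$. Filtering it by the ideal $(w)$, we see that it is spanned over $P$ by the eight square-free monomials in $u,z,w$. As $\Rh$ is free of rank eight, the map is an isomorphism.

\emph{The case $d_2-d_1=2$.} Here $U_{12}$ has degree $4$ and contains $v$, so we may take it as the variable $v$. Put $a=U_{11}$ and $b=U_{21}$. The second equation of \eqref{eq:conditions} and the first row of the third read
\[v\sigma_{22}=b\sigma_{11}-2a\sigma_{12},\qquad2v\tau_{12}=f_{10}\sigma_{11}-2a\tau_{11},\qquad v\tau_{22}=f_{10}\sigma_{12}-b\tau_{11}.\]
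The remaining equation $2(b\tau_{12}-a\tau_{22})=f_{10}\sigma_{22}$ follows from these after multiplication by $v$. So the solutions are exactly the matrices \eqref{eq:matrices}. Finally,
\[v\det\sigma=bs_1^2-2as_1s_2-vs_2^2\]
is a binary form whose discriminant $4f_{12}$ is not a square. Hence $\det\sigma\ne0$ if and only if $(s_1,s_2)\ne(0,0)$. This is type $\mathrm{III}(k)$.

\subsection{The converse statement}
Let $T$ be one of the rings of Proposition \ref{prop:can2}, and let $C=\Proj T$. At each point of $C$, either a variable of degree $2$ is non-zero or both $u$ and $v$ are non-zero. So $\ko_C(2)$ is invertible, and it equals $\omega_C$ by adjunction. Thus $C$ is a non-reduced Gorenstein curve of genus two with ample canonical bundle and canonical ring $T$. It is numerically connected because $p_a(C_{\mathrm{red}})\le1$.

Let $N$ be the free $P$-module with basis $\{z_i,w_i\}$, with the degrees found above and the form of Lemma \ref{lem:basis}. In type I put $uz=sw$ and $uw=0$. In the other types let $\eta$ and $u$ act by the second line of \eqref{eq:format}. For type III we use \eqref{eq:matrices}, and for type II we use
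\[U=\begin{pmatrix}0&1\\f_{12}&0\end{pmatrix},\quad\sigma=\begin{pmatrix}s_1&s_2\\s_2&f_{12}s_1\end{pmatrix},\quad\tau=f_{10}\begin{pmatrix}0&s_1/2\\s_1/2&s_2\end{pmatrix}.\]
In both cases \eqref{eq:conditions} holds and $\det\sigma\ne0$.

So $N$ is a $T$-module, generically free of rank one, on which $T$ acts by self-adjoint operators. Through $\lambda$, the form lifts uniquely to a perfect symmetric $T$-bilinear pairing $N\times N\to T$. The sheaf $\kl$ associated with $N(1)$ is torsion-free, and the pairing gives a map $\mu\colon\kl\otimes\kl\to\omega_C$ inducing $\kl\cong\kl^*$. In particular $\chi(\kl)=0$, so $(\kl,\mu)$ is a ggs structure. Since $N$ has depth two, it is the full module of sections of $\kl$. Hence $\Rh=T\oplus N$, which by the computations above is the given ring. This completes the proof of Theorem \ref{thm:genus2}.\qed

\begin{thebibliography}{99}
\bibitem{BCS} M. Banks, J. Cobb, M. Sayrafi, \emph{Weighted syzygies of pointed curves}, arXiv:2609.00312.
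\bibitem{BE} D. Bayer, D. Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. 347 (1995), 719--756.
\bibitem{Cat} F. Catanese, \emph{Pluricanonical-Gorenstein-curves}, in: Enumerative geometry and classical algebraic geometry, Progr. Math. 24, Birkh\"auser, 1982, 51--95.
\bibitem{CFHR} F. Catanese, M. Franciosi, K. Hulek, M. Reid, \emph{Embeddings of curves and surfaces}, Nagoya Math. J. 154 (1999), 185--220.
\bibitem{CFPR} S. Coughlan, M. Franciosi, R. Pardini, S. Rollenske, \emph{Half canonical rings of Gorenstein spin curves of genus two}, arXiv:2312.09671.
\bibitem{CFPR24} S. Coughlan, M. Franciosi, R. Pardini, S. Rollenske, \emph{2-Gorenstein stable surfaces with $K_X^2=1$ and $\chi(X)=3$}, arXiv:2409.07854.
\bibitem{Green} M. Green, \emph{Koszul cohomology and the geometry of projective varieties}, J. Differential Geom. 19 (1984), 125--171.
\bibitem{Konno01} K. Konno, \emph{1-2-3 for curves on algebraic surfaces}, J. Reine Angew. Math. 533 (2001), 171--205.
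\bibitem{Konno08} K. Konno, \emph{Relations in the canonical algebras on surfaces}, Rend. Sem. Mat. Univ. Padova 120 (2008), 227--261.
\bibitem{Konno10} K. Konno, \emph{Chain-connected component decomposition of curves on surfaces}, J. Math. Soc. Japan 62 (2010), 467--486.
\bibitem{KML} K. Konno, M. Mendes Lopes, \emph{The base components of the dualizing sheaf of a curve on a surface}, arXiv:0710.4395.
\bibitem{LRZ} A. Landesman, P. Ruhm, R. Zhang, \emph{Spin canonical rings of log stacky curves}, Ann. Inst. Fourier 66 (2016), 2339--2383.
\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.
\bibitem{Pi} J. Piontkowski, \emph{Theta-characteristics on singular curves}, J. Lond. Math. Soc. 75 (2007), 479--494.
\bibitem{Reid} M. Reid, \emph{Infinitesimal view of extending a hyperplane section -- deformation theory and computer algebra}, Lecture Notes in Math. 1417, Springer, 1990, 214--286.
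\bibitem{VZB} J. Voight, D. Zureick-Brown, \emph{The canonical ring of a stacky curve}, Mem. Amer. Math. Soc. 277 (2022), no. 1362.
\bibitem{WS} \emph{On the geometry of weighted syzygies}, preprint, arXiv:2612.47122.
\end{thebibliography}

\end{document}
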